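\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Abstract Birkhoff-regularity\\ and bases with brackets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operator with compact resolvent is called regular if its Cayley transforms stay at a bounded trace norm distance from the unitary group along one sequence of points and its complex conjugate. We prove that the root vectors of a regular operator form an unconditional basis with brackets. Nothing is assumed about the distribution of eigenvalues. This gives the basis property conjectured by A.~Minkin for compact operators with a finite dimensional imaginary part; with a nuclear imaginary part the conjecture fails. S.~G.~Krein's conjecture is proved in an abstract form: every dissipative extension with compact resolvent of a semibounded operator with finite deficiency indices is regular. For rank one perturbations with spectrum in the upper half-plane regularity is also necessary. As applications we describe all bases with brackets of exponentials with frequencies in a half-plane, and all strings with a summable density and a damped end whose modes form such a basis.
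\end{abstract}

\section{Introduction}

\subsection{History}

For an ordinary differential operator on a finite interval, the behaviour of eigenfunction expansions is governed by G.~D.~Birkhoff's regularity condition \cite{Nai}. If it holds, the root functions form an unconditional basis with brackets (A.~A.~Shkalikov \cite{Shk79}). Conversely, an unconditional basis of root functions forces regularity (A.~Minkin \cite{Min06}; see also \cite{ShSh}). S.~G.~Krein conjectured that dissipative differential operators are regular, and Minkin \cite{Min99} proved this for even order. These results rest on the exponential asymptotics of solutions.

General theorems on bases with brackets, from those of V.~E.~Katsnelson, A.~S.~Markus and V.~I.~Matsaev to the recent ones, are of another kind \cite{Mar,Shk16,MS}. They treat a perturbation subordinate to a self-adjoint operator and balance its strength against the gaps or the density of the spectrum. A change of boundary conditions has finite rank, but in general it is not subordinate. Finite rank alone guarantees little. A.~D.~Baranov and D.~V.~Yakubovich \cite{BY} showed that a rank one perturbation of a compact self-adjoint operator may be a Volterra operator, or may be complete together with its adjoint and yet fail spectral synthesis. For special classes there are criteria of Carleson and Muckenhoupt type for the eigenvectors, or a prescribed family of spectral subspaces, to be an unconditional basis \cite{Nik,HNP,GT}.

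At the end of \cite{Min99} Minkin proposed a form of Birkhoff's theory which needs no differential equation. Let $G$ be a compact operator, $G-G^*=2iKJK^*$, where $K=|\im G|^{1/2}$ and $J=\operatorname{sign}\im G$ are defined on the closed range of $\im G$. Its Liv\v{s}ic characteristic function \cite{Bro}, written in the spectral parameter of $G^{-1}$, is
\[
W(\lambda):=I+2i\lambda K^*(I-\lambda G)^{-1}KJ .
\]
Put $\Sigma_\varepsilon:=\{\varepsilon\le\arg\lambda\le\pi-\varepsilon\}$, $0<\varepsilon<\pi/2$.

\begin{conjecture}[Minkin]\label{conj}
Remove from the sectors $\pm\Sigma_\varepsilon$ the discs of radii $\delta(1+|\im\lambda_j|)$ about the eigenvalues $\lambda_j$ of $G^{-1}$ and about their conjugates. Suppose that on what remains $W$ has invertible limits at infinity. Then the root vectors of $G$ form an unconditional basis with brackets.
\end{conjecture}

He also suggested that this hypothesis is the proper abstract form of Birkhoff-regularity. We shall see that the proper form is a weaker condition, and that the weaker condition already gives the basis.

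\subsection{Main results}

Throughout, $L$ is an operator with compact resolvent $R_\lambda=(L-\lambda)^{-1}$ in an infinite dimensional Hilbert space $H$. After a real shift we may and do assume that $G:=L^{-1}$ exists.

The root vectors of $L$ form a \emph{basis with brackets} if there are finite rank projections $P_k$, commuting with $G$, such that $P_kP_l=P_{\min(k,l)}$ and $P_k\to I$ strongly. The basis is \emph{unconditional} if, with $P_0:=0$, the series
\begin{equation}\label{series}
f=\sum_{k\ge1}(P_k-P_{k-1})f
\end{equation}
converges unconditionally for each $f\in H$. No bound on the size of the brackets is required.

For nonreal $\lambda$ consider the Cayley transform
\[
T_\lambda:=(L-\lambda)(L-\bar\lambda)^{-1}=I-2i\im\lambda\cdot R_{\bar\lambda}.
\]
If $\lambda,\bar\lambda\notin\sigma(L)$, then $T_\lambda^{-1}=T_{\bar\lambda}$ and $|T_\lambda|-I$ is compact. Let $\tau_j$ be the eigenvalues of $|T_\lambda|$ and
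\[
N(\lambda):=\sum_j|\log\tau_j| .
\]
If $\lambda$ or $\bar\lambda$ is in the spectrum, we put $N(\lambda):=\infty$. For a self-adjoint operator $N\equiv0$.

\begin{definition}
The operator $L$ is \emph{regular}, $L\in(R)$, if $N$ is bounded on some sequence $\lambda_m\to\infty$ lying in a sector $\Sigma_\varepsilon$.
\end{definition}

The \emph{defect} $\df L$ is the least codimension of a subspace of the domain $D(L)$ on which $(Ly,y)$ is real. For instance, $\df L\le n$ if $G$ is a rank $n$ perturbation of a self-adjoint operator, or if $L$ extends a symmetric operator with deficiency indices $(n,n)$. When the defect is finite, regularity means exactly that
\begin{equation}\label{res}
\|R_{\lambda_m}\|+\|R_{\bar\lambda_m}\|\le C/|\lambda_m|
\end{equation}
for some sequence $\lambda_m\to\infty$ in a sector $\Sigma_\varepsilon$ (Lemma \ref{cayley}). For two-point problems this estimate is equivalent to Birkhoff-regularity \cite{Min99,ShSh}. So for a formally symmetric differential expression our definition agrees with the classical one.

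Denote by $P(s)$ the Riesz projection of $L$ for the disc $|\lambda|<s$. The main result is the following.

\begin{theorem}\label{main}
If $L\in(R)$, then its root vectors form an unconditional basis with brackets. One can take $P_k=P(s_k)$, where $s_k\to\infty$ and
\begin{equation}\label{BJ}
\|P_k\|+s_k^{-1}\|LP_k\|+s_k\|L^{-1}(I-P_k)\|\le C .
\end{equation}
Conversely, if $\df L<\infty$ and \eqref{BJ} holds for $P_k=P(s_k)$ with some $s_k\to\infty$, then $L\in(R)$.
\end{theorem}

Completeness is a part of the conclusion, and the resolvent need not belong to any Schatten class. The next two theorems concern the conjectures of Minkin and Krein.

\begin{theorem}\label{minkin}
If $J-WJW^*$ is bounded in the trace norm at points $\lambda_m$ and $\bar\lambda_m$, where $\lambda_m\to\infty$ in $\Sigma_\varepsilon$, then $L\in(R)$. In particular, Conjecture \ref{conj} is true if $\im G$ has finite rank, or if the limits of $W-I$ exist in the trace norm. With limits in the operator norm it is false, even for a nuclear $G$.
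\end{theorem}

We say that $L$ is of \emph{semibounded type} if $(Ly,y)\ge0$ on a subspace of finite codimension in $D(L)$. This is so whenever $L$ extends a symmetric operator which is bounded below and has finite deficiency indices. Indeed, the Friedrichs extension then has compact resolvent, and hence finitely many negative eigenvalues.

\begin{theorem}\label{krein}
Let $L$ be of semibounded type. If $\|R_{\mu_m}\|\le C/|\mu_m|$ for one sequence $\mu_m\to\infty$ with $\varepsilon\le\arg\mu_m\le2\pi-\varepsilon$, then $L\in(R)$. In particular, every dissipative operator of semibounded type is regular. For such an operator the radii in Theorem \ref{main} can be chosen with $2\le s_{k+1}/s_k\le32$.
\end{theorem}

Thus the role of even order in Krein's conjecture is played by semiboundedness. It cannot be dropped: the operator $-i\,d/dx$ on $(0,1)$ with $y(1)=0$ is dissipative and has no spectrum. The theorem applies equally to weighted and matrix expressions, singular end-points, finite graphs, and finitely many point interactions in a bounded domain, as long as the minimal operator is semibounded and the resolvent is compact.

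Finally, we determine how far regularity is necessary.

\begin{theorem}\label{crit}
{\rm(a)} Let $\df L\le1$. Assume that $\sigma(L)$ lies in the closed upper or lower half-plane, or that it is symmetric about $\R$ with multiplicities, or that $L$ is of semibounded type. Then the following are equivalent: the root vectors form a basis with brackets; $L\in(R)$;
\begin{equation}\label{axis}
\liminf_{r\to+\infty}\ r\bigl(\|R_{ir}\|+\|R_{-ir}\|\bigr)<\infty .
\end{equation}
{\rm(b)} Let $\df L<\infty$. The root vectors form a basis with brackets if and only if $L$ is a direct sum, not necessarily orthogonal, of two regular operators.
\end{theorem}

\subsection{The approach}

Since the spectrum may be arbitrarily dense, we cannot expect a contour on which the resolvent is small in norm. Instead we estimate the contour integrals weakly. We show that a single value $N(\lambda)$ controls the norm of a Riesz projection $P(s)$ with $s\asymp|\lambda|$ (Lemma \ref{cut}). The resolvent of $T_\lambda$ is compared with that of its unitary part. Each matrix element of the remainder is a Hardy class function divided by one fixed bounded function, and the latter is bounded below on many circles, right up to the real axis.

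Several ingredients have known sources. Lower bounds for perturbation determinants are the tool of Katsnelson and of Markus and Matsaev \cite{Mar}. Contours passing through the spectrum of a perturbed normal operator were used, for the construction of invariant subspaces, by C.~Foia\c{s}, I.~Jung, E.~Ko and C.~Pearcy and others; see \cite{PY} and the references there. The passage from an indefinite perturbation to its modulus is taken from S.~N.~Naboko's model \cite{Nab}. What is needed here in addition is a bound which is uniform over all scales and does not depend on the spectrum.

\subsection{Notations}

\begin{itemize}
\item $\C_\pm$ are the open half-planes $\pm\im z>0$, and $\D$ is the unit disc;
\item $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms;
\item $H^p$ is the Hardy class in $\D$, with normalized measure on the circle;
\item $a\asymp b$ means that $a/b$ lies between two positive constants.
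\end{itemize}
Constants $C,c$ may change from line to line; $C_\varepsilon$ depends on $\varepsilon$ only.

\subsection{General remarks}

Four auxiliary lemmas are collected in \S\,\ref{s:pre}. The estimate of Riesz projections occupies \S\,\ref{s:bd}, and the theorems are derived in \S\,\ref{s:end}. Applications to exponentials and strings are given in \S\,\ref{s:con}, together with the counterexample announced in Theorem \ref{minkin}.

\section{Preliminaries}\label{s:pre}

\subsection{Cayley transform}

\begin{lemma}\label{cayley}
Let $\df L\le n$. Then $T_\lambda$ is isometric on a subspace of codimension at most $n$, and at most $n$ of the numbers $\tau_j$ lie on either side of $1$. Consequently
\[
\log\bigl(\|T_\lambda\|\,\|T_{\bar\lambda}\|\bigr)\le N(\lambda)\le n\log\bigl(\|T_\lambda\|\,\|T_{\bar\lambda}\|\bigr),
\]
and $N$ is bounded on a sequence $\lambda_m\in\Sigma_\varepsilon$ if and only if \eqref{res} holds.
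\end{lemma}

\begin{proof}
If $(Ly,y)$ is real on $D_0$, then $\|(L-\lambda)y\|=\|(L-\bar\lambda)y\|$ there. So $T_\lambda$ is isometric on $(L-\bar\lambda)D_0$. This subspace meets the span of the eigenvectors with $\tau_j>1$ only at zero, and the same holds for $\tau_j<1$. The rest follows, since both norms are at least $1$ and $|\im\lambda|\asymp|\lambda|$ in $\Sigma_\varepsilon$.
\end{proof}

We shall also use a simple decomposition. Let $B$ be bounded and let $(Bx,x)$ be real on a subspace of codimension at most $n$. If $\Pi$ is the orthogonal projection onto the closure of this subspace, then
\begin{equation}\label{split}
B=B^0+F,\qquad B^0:=\Pi B\Pi=(B^0)^*,\qquad \operatorname{rank}F\le 2n .
\end{equation}
Moreover $B^0\ge0$ if the form is nonnegative on the subspace. This applies to $G$ and to its restrictions to invariant subspaces, because $(Gf,f)=(y,Ly)$ for $f=Ly$.

\subsection{Enlarging the brackets}

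The next fact is the Hilbert space case of the blocking principle of W.~B.~Johnson and M.~Zippin \cite{JZ}.

\begin{lemma}\label{block}
Let $P_k$ be finite rank projections, $P_kP_l=P_{\min(k,l)}$, and $P_k\to I$ strongly. Then for every sufficiently sparse subsequence of them the series \eqref{series} converges unconditionally.
\end{lemma}

\begin{proof}
The projections $P_k^*$ are uniformly bounded and tend to $I$ weakly. Hence the union of their increasing ranges is dense, and $P_k^*\to I$ strongly. As the ranks are finite, we can pass to a subsequence, denoted in the same way, such that
\[
\|(I-P_l^*)P_j\|+\|(I-P_l)P_j^*\|\le4^{-l},\qquad j<l .
\]
At each step any sufficiently large index will do. Let $Q_j:=P_j-P_{j-1}$. For $l\ge j+2$ we have
\[
Q_j^*Q_l=Q_j^*P_j^*(I-P_{l-1})Q_l,\qquad Q_jQ_l^*=Q_jP_j(I-P_{l-1}^*)Q_l^*,
\]
and both norms are at most $C4^{-l}$. By the Cotlar--Stein lemma the sums of the $Q_j$ over finite sets of indices are uniformly bounded. This gives unconditional convergence.
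\end{proof}

\subsection{Minimum of the modulus on half-circles}

The following estimate is of the same nature as Hall's lemma \cite{Dur}. We include a proof.

\begin{lemma}\label{minmod}
Let $d$ be analytic in $\C_+$, $|d|\le1$, and $|d(\lambda)|\ge e^{-a}$ at a point $\lambda\in\Sigma_\varepsilon$ with $|\lambda|=1$. Then for all $s$ in a subset of $[1/4,1/2]$ of positive measure
\[
|d(z)|\ge e^{-C_\varepsilon a},\qquad |z|=s,\ z\in\C_+ .
\]
\end{lemma}

\begin{proof}
Let $w_j$ be the zeros of $d$ and $v_j:=\im w_j$. With $y=\im z$, the canonical factorization gives
\[
-\log|d(z)|=\kappa y+\int_\R\frac{y\,d\mu_0(t)}{|z-t|^2}+\sum_jg(z,w_j),
\qquad g(z,w):=\log\frac{|z-\bar w|}{|z-w|},
\]
where $\kappa\ge0$ and $\mu_0\ge0$. Let $\mu$ be the sum of $\mu_0$ and of the masses $v_j$ placed at the points $w_j$. For $v=\im w$ we have $|z-\bar w|^2=|z-w|^2+4yv$, whence
\[
\frac{2yv}{|z-\bar w|^2}\le g(z,w)\le\frac{2yv}{|z-w|^2}.
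\]
The left inequality at $z=\lambda$ yields
\begin{equation}\label{mass}
\kappa+\int\frac{d\mu(w)}{(1+|w|)^2}\le C_\varepsilon a .
\end{equation}

Let $|z|=s\le1/2$. If $|z-w|\ge v/2$, then $|z-\bar w|\le5|z-w|$ and $g(z,w)\le50yv/|z-\bar w|^2$. Otherwise $|w|\le1$ and $|z-\bar w|\le3v$. Therefore
\[
-\log|d(z)|\le\kappa+50\int\frac{y\,d\mu(w)}{|z-\bar w|^2}+h(s),\qquad
h(s):=\sum_{|w_j|\le1}\log^+\frac{3v_j}{\bigl|s-|w_j|\bigr|}.
\]
By \eqref{mass}, the part of the integral over $|w|>1$ is at most $C_\varepsilon a$, and
\[
\int_\R h(s)\,ds=6\sum_{|w_j|\le1}v_j\le C_\varepsilon a .
\]
Let $\nu$ be the image under $w\mapsto|w|$ of the restriction of $\mu$ to $|w|\le1$. Its mass is at most $C_\varepsilon a$. Since $2|z-\bar w|^2\ge y^2+(s-|w|)^2$, the remaining part of the integral does not exceed
\[
2\int\frac{y\,d\nu(t)}{y^2+(s-t)^2}\le2\pi\nu^*(s),
\]
where $\nu^*$ is the Hardy--Littlewood maximal function. The weak type inequality for $\nu^*$ and Chebyshev's inequality for $h$ complete the proof.
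\end{proof}

\subsection{Determinants of bounded order}

\begin{lemma}\label{montel}
Let $F_m$ be analytic operator functions in a domain $\mathcal D\subset\C$, acting in possibly different Hilbert spaces. Suppose that they are locally bounded uniformly in $m$, that their values have rank at most $p$, and that $F_m(w_m)=0$, where the points $w_m$ stay in a compact part of $\mathcal D$. Then there is a subsequence along which $\limsup\|(I+F_m(w))^{-1}\|<\infty$ for all $w\in\mathcal D$ outside a countable set.
\end{lemma}

\begin{proof}
The functions $\det(I+F_m)$ form a normal family and equal $1$ at $w_m$. So a subsequence converges to an analytic function which is not identically zero. Off its zeros we apply the inequality
\[
\|(I+F)^{-1}\|\le(1+\|F\|)^{2p}/|\det(I+F)| ,
\]
which is valid because $F$ vanishes on the orthogonal complement of a reducing subspace of dimension at most $2p$.
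\end{proof}

\section{Boundedness of the Riesz projections}\label{s:bd}

Let $U$ be unitary and let $V=V^*$ be nuclear, $\|V\|<1$. Set
\[
T:=U(I+V)(I-V)^{-1},\qquad N:=\operatorname{tr}\log\frac{I+|V|}{I-|V|},
\]
and $\Gamma(\zeta):=(U+\zeta)(U-\zeta)^{-1}$. Then $T-\zeta=(U-\zeta)(I+\Gamma V)(I-V)^{-1}$. Hence, off the spectra of $T$ and $U$,
\begin{equation}\label{omega}
\begin{gathered}
(\zeta-T)^{-1}=(I-V)\bigl[(\zeta-U)^{-1}+\Omega(\zeta)\bigr],\\
\Omega(\zeta):=\bigl[I-(I+\Gamma(\zeta)V)^{-1}\bigr](U-\zeta)^{-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{hardy}
There is a scalar analytic function $\delta$ in $\D$, with $|\delta|\le1$ and $|\delta(0)|\ge e^{-2N}$, such that for all $f,g\in H$ the function $\delta(\zeta)(\Omega(\zeta)f,g)$ extends to an element of $H^1$ of norm at most $3\|f\|\,\|g\|$.
\end{lemma}

\begin{proof}
Let $S:=|V|^{1/2}$, let $\Pi_-$ be the spectral projection of $V$ for the negative half-axis, and $\Pi_+:=I-\Pi_-$. Then $V=SJ_0S$ with $J_0:=\Pi_+-\Pi_-$. The function $M:=S\Gamma S$ is analytic in $\D$ in the trace norm, $\re M\ge0$ and $M(0)=|V|$. So $(I+M)^{-1}$ and $\Theta:=(I+M)^{-1}(I-M)$ are contractions which differ from $I$ by nuclear operators. We have
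\[
I+MJ_0=(I+M)\Phi,\qquad\Phi:=\Pi_++\Theta\Pi_- .
\]
The operator $\Phi$ is block triangular. Its diagonal entries are the identity and the contraction $\Theta_-:=\Pi_-\Theta|_{\ran\Pi_-}$. Thus $\|\Phi^{-1}\|\le1+2\|\Theta_-^{-1}\|$. Put
\[
\delta:=\det\Theta_-\cdot\det(I+M)^{-1}.
\]
Each factor is at least $e^{-N}$ at the origin. For a contraction $B$ with $B-I$ nuclear, $|\det B|$ is the product of the eigenvalues of $|B|$. So $|\det B|\le1$, and $|\det B|\,\|B^{-1}\|\le1$ when $\det B\ne0$. Consequently $|\delta|\le1$, and
\[
\Xi:=\delta\,(I+M)J_0\Phi^{-1}\quad\text{satisfies}\quad\|\Xi\|\le3 .
\]
In particular its singularities at the zeros of $\delta$ are removable. The identity $I-(I+\Gamma V)^{-1}=\Gamma SJ_0(I+MJ_0)^{-1}S$ now gives
\begin{equation}\label{factor}
\delta\,\Omega=\Gamma S(I+M)^{-1}\cdot\Xi\cdot A,\qquad A(\zeta):=(I+M)^{-1}S(U-\zeta)^{-1}.
\end{equation}

We estimate the outer factors. Since $(I+M)^{-1}S=S(I+\Gamma|V|)^{-1}$,
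\[
A(\zeta)f=S\bigl[U(I+|V|)-\zeta(I-|V|)\bigr]^{-1}f=\sum_{j\ge0}\zeta^jSu_j,
\]
where $U(I+|V|)u_0=f$ and $U(I+|V|)u_{j+1}=(I-|V|)u_j$. Therefore
\[
\|(I+|V|)u_{j+1}\|^2=\|(I+|V|)u_j\|^2-4\|Su_j\|^2 .
\]
Summing, we get $\sum\|Su_j\|^2\le\|f\|^2/4$. So the quadratic means of $\|A(\zeta)f\|$ over the circles $|\zeta|=\mathrm{const}<1$ are at most $\|f\|/2$.

Let $\tilde A$ be built from $U^*$ and $V$ in the same way. As $\Gamma(\zeta)^*=I+2\bar\zeta(U^*-\bar\zeta)^{-1}$,
\[
\bigl[\Gamma S(I+M)^{-1}\bigr]^*g=(I+M^*)^{-1}Sg+2\bar\zeta\tilde A(\bar\zeta)g .
\]
The quadratic means of this vector are at most $2\|g\|$. It remains to apply the Cauchy--Schwarz inequality to \eqref{factor}.
\end{proof}

\begin{lemma}\label{cut}
Let $\lambda\in\Sigma_\varepsilon$ and $N(\lambda)<\infty$. Then there is $s\in[\,|\lambda|/4,|\lambda|/2\,]$ such that
\[
\|P(s)\|+s^{-1}\|LP(s)\|+s\|G(I-P(s))\|\le C\exp\bigl(C_\varepsilon N(\lambda)\bigr),
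\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Dividing $L$ by $|\lambda|$, we assume $|\lambda|=1$. Let $T:=T_\lambda=U|T|$ be the polar decomposition and $V:=(|T|-I)(|T|+I)^{-1}$. We are in the situation of \eqref{omega} with $N=N(\lambda)$. The operators $T-I$ and $U-I$ are compact, so $T$ and $U$ have countable spectra.

\emph{Choice of the contour.} Mark with the subscript $1$ the objects built from the pair $U^*,-V$ in place of $U,V$. The number $N$ is the same for both pairs. We have $\Gamma_1(1/\zeta)=-\Gamma(\zeta)$ and $(U-\zeta)^{-1}=-\zeta^{-1}(U^*-1/\zeta)^{-1}U^*$. Hence
\begin{equation}\label{outside}
\Omega(\zeta)=-\zeta^{-1}\,\Omega_1(1/\zeta)\,U^*,\qquad|\zeta|>1 .
\end{equation}
Let $b(z):=(z-\lambda)/(z-\bar\lambda)$. For $s\le1/2$ it maps the disc $|z|<s$ onto the interior of a circle $\gamma$. This circle is invariant under $\zeta\mapsto1/\bar\zeta$ and lies in $|\zeta|\le3$. Apply Lemma \ref{minmod}, with $a=4N$, to the function
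\[
d(z):=\delta(\zeta)\,\overline{\delta_1(\bar\zeta)},\qquad\zeta=b(z).
\]
Discarding countably many radii, we find $s\in[1/4,1/2]$ for which $\gamma$ misses $\sigma(T)\cup\sigma(U)$ and
\[
|\delta(\zeta)|\ge e^{-C_\varepsilon N}\ \ (\zeta\in\gamma,\ |\zeta|<1),\qquad
|\delta_1(1/\zeta)|\ge e^{-C_\varepsilon N}\ \ (\zeta\in\gamma,\ |\zeta|>1).
\]

Arc length on the part of any circle lying in $\D$ is a Carleson measure with an absolute constant. By Carleson's theorem \cite{Dur}, the integral of $|\varphi|$ over such an arc is at most $C\|\varphi\|_{H^1}$. We use this and Lemma \ref{hardy} on the inner arc of $\gamma$. On the outer arc we do the same after applying \eqref{outside} and substituting $\zeta\mapsto1/\zeta$. The result is
\begin{equation}\label{weak}
\int_\gamma|(\Omega(\zeta)f,g)|\,|d\zeta|\le Ce^{C_\varepsilon N}\|f\|\,\|g\| .
\end{equation}

\emph{Integration.} Let $z(\zeta):=(\lambda-\bar\lambda\zeta)/(1-\zeta)$ be the inverse of $b$. For $\tau\notin\gamma$ put
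\[
\phi_j(\tau):=\frac1{2\pi i}\int_\gamma\Bigl(\frac{z(\zeta)}s\Bigr)^{j}\frac{d\zeta}{\zeta-\tau},\qquad j=0,\pm1 .
\]
Let $\chi$ be the indicator of the interior of $\gamma$. The function $z$ is analytic inside $\gamma$, while $1/z$ is analytic outside and equals $1/\bar\lambda$ at infinity. By Cauchy's formula
\[
\phi_0=\chi,\qquad\phi_1=\chi z/s,\qquad\phi_{-1}=s/\bar\lambda-(1-\chi)s/z .
\]
Thus $|\phi_j|\le2$, and $\|\phi_j(U)\|\le2$ because $U$ is unitary. From \eqref{omega} and \eqref{weak} we obtain $\|\phi_j(T)\|\le Ce^{C_\varepsilon N}$. But $T=b(L)$, so
\[
\phi_0(T)=P(s),\quad\phi_1(T)=s^{-1}LP(s),\quad\phi_{-1}(T)=s/\bar\lambda-sG(I-P(s)).\qedhere
\]
\end{proof}

\section{End of the proofs}\label{s:end}

\subsection{Proof of Theorem \ref{main}}

Let $L\in(R)$. Lemma \ref{cut} gives radii $s_k\uparrow\infty$ for which $P_k=P(s_k)$ satisfy \eqref{BJ}. So the $P_k$ are uniformly bounded and $\|G(I-P_k)\|\to0$. Hence $P_k\to I$ on $\ran G$ and $P_k^*\to I$ on $\ran G^*$. The latter range is dense, since $G$ is injective. Therefore $P_kf\to f$ weakly for every $f$. As $P_kf\in\ran G$, this range is dense too, and $P_k\to I$ strongly. Lemma \ref{block} finishes the proof of the direct statement.

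Conversely, let $\df L\le n$ and let \eqref{BJ} hold. The operators
\[
B_k:=s_k^{-1}L|_{\ran P_k},\qquad B_k':=s_kG|_{\ker P_k}
\]
have norms at most $C$ and admit the decomposition \eqref{split}. For each of them
\[
I-wB=(I-wB^0)\bigl[I-w(I-wB^0)^{-1}F\bigr].
\]
Apply Lemma \ref{montel} to the second factor, with $w_m=0$, in the plane cut along the real rays $|w|\ge1/C$. Along a subsequence, $(I-wB_k)^{-1}$ and $(I-wB'_k)^{-1}$ are eventually bounded for each nonreal $w$ outside a countable set. Since
\[
s_kR_{s_kw}=-w^{-1}(I-w^{-1}B_k)^{-1}P_k+B_k'(I-wB_k')^{-1}(I-P_k),
\]
we get \eqref{res} by taking $w=\pm it$ with a suitable $t>0$. \qed

\begin{remark}\rm
The direct statement extends to a compact $G$ with a kernel, if one defines $T_\lambda:=(I-\lambda G)(I-\bar\lambda G)^{-1}$. The proof of Lemma \ref{cut} again gives bounded $P_k$ with $\|G(I-P_k)\|\to0$. Every weak limit point of $P_kf$ then differs from $f$ by an element of $\ker G$. So $H=\ker G\dotplus\overline{\ran G}$, and we obtain a basis of the second summand.
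\end{remark}

\subsection{Proof of Theorem \ref{minkin}}

Put $E_\lambda:=(I-\lambda G)^{-1}$, so that $T_{\bar\lambda}=(I-\bar\lambda G)E_\lambda$. Multiplying out and using $G-G^*=2iKJK^*$, we find
\begin{align}
I-T_{\bar\lambda}^*T_{\bar\lambda}&=4\im\lambda\cdot E_\lambda^*KJK^*E_\lambda,\notag\\
J-W(\lambda)JW(\lambda)^*&=4\im\lambda\cdot K^*E_\lambda E_\lambda^*K.\label{WJW}
\end{align}
The trace norm of the first operator is at most $4|\im\lambda|\,\|K^*E_\lambda\|_2^2$, which is the trace norm of the second. Also, the eigenvalues of $|T_{\bar\lambda}|$ are $1/\tau_j$, and $\log^+x\le|x-1|$. Hence
\begin{equation}\label{Nbound}
2N(\lambda)\le\|I-T_\lambda^*T_\lambda\|_1+\|I-T_{\bar\lambda}^*T_{\bar\lambda}\|_1 ,
\end{equation}
and the first assertion follows.

The set on which the limits in Conjecture \ref{conj} are taken is symmetric about $\R$. It is unbounded, as otherwise the limits have no meaning. So it contains sequences $\lambda_m,\bar\lambda_m\to\infty$. In both cases named in the theorem, $W-I$ is bounded on them in the trace norm, and then so is $J-WJW^*$. Now Theorem \ref{main} applies. The counterexample is given in \S\,\ref{s:ex}. \qed

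\subsection{Proof of Theorem \ref{krein}}

By \eqref{split}, $G$ is a finite rank perturbation of an operator $G^0\ge0$. Write $\mu=\mu_m$ and $r=|\mu|$. The operators
\[
E:=(I-\mu G)^{-1}=I+\mu R_\mu,\qquad E^0:=(I-\mu G^0)^{-1}
\]
are bounded uniformly in $m$, and the rank of $E-E^0$ is bounded. We have $(I-zG)E=z/\mu+(1-z/\mu)E$, and likewise for $G^0$. Hence, with $z=rw$,
\[
(I-zG)E=\Psi(w)\bigl[I+F_m(w)\bigr],
\]
where
\[
\Psi(w):=(I-zG^0)E^0,\qquad F_m(w):=(1-z/\mu)\Psi(w)^{-1}(E-E^0).
\]
The bound $\|\Psi(w)^{-1}\|\le\sup_{x\ge0}(1+x)/|1-wx|$ is locally uniform in the \emph{connected} set $\C\setminus[0,\infty)$, and $F_m(\mu/r)=0$. By Lemma \ref{montel} there is $t\in[1,2]$ such that, along a subsequence, $I+zR_z=(I-zG)^{-1}$ is bounded at $z=\pm it|\mu_m|$. Thus \eqref{axis} holds and $L\in(R)$.

Now let $L$ be dissipative, $\im(Ly,y)\ge0$. Then $\|R_{-ir}\|\le1/r$ for all $r>0$. By what we have just proved, every subsequence of the numbers
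\[
\inf_{1\le t\le2}8^k\bigl(\|R_{it8^k}\|+\|R_{-it8^k}\|\bigr)
\]
has a bounded subsequence. So these numbers are bounded. Lemmas \ref{cayley} and \ref{cut} give radii $s_k\in[8^k/4,8^k]$ which satisfy \eqref{BJ}. Here $2\le s_{k+1}/s_k\le32$, and $P_k\to I$ strongly as before.

To see that the convergence is unconditional without passing to a subsequence, we use a standard square function argument. The functions $\psi_k(z):=s_kz/(z+is_k)^2$ satisfy $\sum|\psi_k|\le C$ in $\C_+$. By von Neumann's inequality for the contraction $T_i$, all finite sums $\sum\pm\psi_k(L)$ have norms at most $C$. Averaging over the signs gives
\[
\sum_k\|\psi_k(L)f\|^2+\sum_k\|\psi_k(L)^*f\|^2\le C\|f\|^2 .
\]
Let $Q_k:=P_k-P_{k-1}$ and $Z_k:=(s_k^{-1}L+2i-s_kG)Q_k$. These operators are uniformly bounded by \eqref{BJ}, because $s_k\le32s_{k-1}$. Since $1/\psi_k(z)=z/s_k+2i-s_k/z$, we have $Q_k=\psi_k(L)Z_k^2\psi_k(L)$. Therefore $\sum_k|(Q_kf,g)|\le C\|f\|\,\|g\|$, and the sums of the $Q_k$ over finite sets are uniformly bounded. \qed

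\subsection{Proof of Theorem \ref{crit}}

\begin{lemma}\label{cross}
If $\df L\le1$ and the root vectors form a basis with brackets, then $\liminf_{r\to\infty}r\|R_{-ir}\|<\infty$ and $\liminf_{r\to\infty}r\|R_{ir}\|<\infty$.
\end{lemma}

\begin{proof}
We prove the first relation. The second is obtained in the same way from $T_{-ir}$. Let $\|P_k\|,\|I-P_k\|\le C$, where $C\ge1$. Fix an arbitrarily large $r_0$ with $-ir_0\notin\sigma(L)$. As $T_{ir_0}-I$ is compact, there is $P=P_k\ne0$ with $\|(I-P)(T_{ir_0}-I)\|\le1$.

Let $\alpha(r)$ and $\beta(r)$ be the norms of the restrictions of $T_{ir}$ to $\ran P$ and $\ker P$. They are norms of meromorphic functions, so they are continuous with values in $[0,\infty]$. We have $\beta(r_0)\le2$. Also $\alpha(r)\to1$ as $r\to\infty$, because $\ran P$ is finite dimensional.

Let $-ir\notin\sigma(L)$, and take unit vectors $x\in\ran P$ and $y\in\ker P$. Some combination $u=c_1x+c_2y$ with $\max(|c_1|,|c_2|)=1$ lies in the hyperplane on which $T_{ir}$ is isometric. Then $\|T_{ir}u\|\le2$. Applying $P$ and $I-P$, we see that one of $\|T_{ir}x\|$, $\|T_{ir}y\|$ is at most $2C$. Thus $\min(\alpha,\beta)\le2C$, and by continuity this holds for all $r$.

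The closed sets $\{\alpha\le2C\}$ and $\{\beta\le2C\}$ cover $[r_0,\infty)$, and each of them meets it. So they have a common point $r\ge r_0$. At that point $\|T_{ir}\|\le4C^2$.
\end{proof}

\emph{Proof of} (a). In view of Lemma \ref{cayley} and Theorem \ref{main}, we need only derive \eqref{axis} from the basis property. For $L$ of semibounded type this follows from Lemma \ref{cross} and the first part of the proof of Theorem \ref{krein}.

In the other cases let $\lambda\in\C_+$ with $\lambda,\bar\lambda\notin\sigma(L)$, and $T=T_\lambda$. By Lemma \ref{cayley}, $T^*T-I$ has at most one positive and one negative eigenvalue. So $\det T^*T=\|T\|^2/\|T^{-1}\|^2$. Let $\Pi_s$ be the orthogonal projection onto the invariant subspace $\ran P(s)$. By completeness $\Pi_s\to I$ strongly, whence
\[
\bigl|\det T|_{\ran P(s)}\bigr|^2=\det\bigl(I+\Pi_s(T^*T-I)\Pi_s\bigr)\to\det T^*T .
\]
Denoting by $z_j$ the eigenvalues of $L$ with multiplicities, we obtain
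\begin{equation}\label{det}
\frac{\|T_\lambda\|}{\|T_{\bar\lambda}\|}=\lim_{s\to\infty}\prod_{|z_j|<s}\Bigl|\frac{z_j-\lambda}{z_j-\bar\lambda}\Bigr| .
\end{equation}
The right side is at most $1$ if the spectrum is in the closed upper half-plane, at least $1$ if it is in the lower one, and equal to $1$ if it is symmetric. So one of $\|T_{ir}\|$, $\|T_{-ir}\|$ always dominates the other. By Lemma \ref{cross} the larger one is bounded on a sequence $r_m\to\infty$. After a small change of the $r_m$ we have $\pm ir_m\notin\sigma(L)$, and \eqref{axis} follows.

\emph{Proof of} (b). If $L$ is a direct sum of two regular operators, we apply Theorem \ref{main} to each and add the projections.

Conversely, let $P_k$ define a basis with brackets. Then $r_k:=2\|LP_k\|\to\infty$, and $\|G(I-P_k)\|\to0$ by compactness. Passing to a subsequence, we may assume that \eqref{series} converges unconditionally and that $\|G(I-P_{k+1})\|\le1/(2r_k)$. The brackets with even and with odd numbers span two invariant subspaces whose direct sum is $H$. On the summand which does not contain the bracket number $k+1$ we have $I=P_k+(I-P_{k+1})$. There, for $z=\pm ir_k$,
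\[
R_z=-\sum_{j\ge0}z^{-j-1}L^jP_k+\sum_{j\ge0}z^jG^{j+1}(I-P_{k+1}),
\]
and the norm of the right side is at most $C/r_k$. Each of the two parts of $L$ has finite defect and obeys this estimate for infinitely many $k$. So both are regular. \qed

\section{Concluding remarks}\label{s:con}

\subsection{Exponential bases}

Unconditional bases of exponentials $e_\lambda(t)=e^{i\lambda t}$ without brackets were described by B.~S.~Pavlov, S.~V.~Hru\v{s}\v{c}ev, N.~K.~Nikolskii and Minkin in terms of the Muckenhoupt and Carleson conditions \cite{HNP,Min91}. The Muckenhoupt condition alone gives a linear summation method \cite{BL}, and a conditional basis of exponentials was recently constructed in \cite{Sem}. When brackets are allowed, it suffices to test the generating function on one sequence of points.

\begin{theorem}\label{exp}
Let $\Lambda$ be an infinite subset of a half-plane $\im\lambda\ge-c$. The system $\{e_\lambda\}_{\lambda\in\Lambda}$, suitably ordered, is a basis with brackets in $L^2(-\pi,\pi)$ if and only if $\Lambda$ is the zero set of an entire function $F$ of exponential type at most $\pi$, with simple zeros, such that
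\begin{equation}\label{F}
\liminf_{r\to+\infty}\ \frac{r\,e^{2\pi r}}{\min_\pm|F(\pm ir)|^2}\int_\R\frac{|F(x)|^2}{x^2+r^2}\,dx<\infty .
\end{equation}
The brackets can then be placed so that the basis is unconditional.
\end{theorem}

\begin{proof}
Fix $\lambda_0\in\Lambda$. Under either hypothesis $\Lambda$ is the set of zeros, all simple, of a function
\[
F(z)=(z-\lambda_0)\int_{-\pi}^\pi e^{izt}\varphi(t)\,dt,\qquad\varphi\in L^2 .
\]
Under \eqref{F} this is the Paley--Wiener theorem. For a basis with brackets, let $\varphi$ represent the coefficient functional of $e_{\lambda_0}$. An additional or multiple zero $w$ is impossible, since $F(z)/(z-w)$ would be a Paley--Wiener function vanishing on $\Lambda$, contrary to completeness.

Let $\ell(y):=\int(-iy'-\lambda_0y)\varphi\,dt$, so that $\ell(e_z)=F(z)$. Define $Ly:=-iy'$ on $\{y\in W_2^1:\ell(y)=0\}$. It has compact resolvent, its eigenvalues are simple, and its eigenvectors are the $e_\lambda$, $\lambda\in\Lambda$. The form $(Ly,y)$ is real when $y(-\pi)=y(\pi)$, so $\df L\le1$.

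For $z=\pm ir$, $r\ge1$, let $V_zf$ be the solution of $-iy'-zy=f$ with $y(\mp\pi)=0$. Then $\|V_z\|\le1/r$ and
\[
R_zf=V_zf-\frac{\ell(V_zf)}{F(z)}\,e_z,\qquad
\ell(V_ze_x)=\frac{F(x)-e^{\mp i\pi(x-z)}F(z)}{x-z},\quad x\in\R .
\]
By Plancherel's theorem the squared norm of the functional $\ell(V_z\,\cdot)$ equals $(2\pi)^{-1}\int|\ell(V_ze_x)|^2dx$. Since $|e^{\mp i\pi(x-z)}|=e^{-\pi r}$ and $\|e_z\|^2\asymp e^{2\pi r}/r$, we get
\[
1+r^2\|R_{\pm ir}\|^2\asymp1+\frac{r\,e^{2\pi r}}{|F(\pm ir)|^2}\int_\R\frac{|F(x)|^2}{x^2+r^2}\,dx .
\]
Thus \eqref{F} is the same as \eqref{axis}. The operator corresponding to $\Lambda+a$, $a\in\C$, is similar to $L+a$. Neither \eqref{axis} nor the basis property is affected by a similarity or by adding a constant. So we may assume $\Lambda\subset\C_+$ and apply Theorems \ref{crit}(a) and \ref{main}.
\end{proof}

\subsection{A string damped at one end}

Consider the problem
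\[
\rho(x)u_{tt}=u_{xx},\quad 0<x<1,\qquad u_x(0,t)=\alpha u_t(0,t),\quad u(1,t)=0,
\]
where $\alpha>0$, $\rho\in L^1(0,1)$ and $\rho>0$ a.e. In the variables $(v,w)=(u_t,u_x)$ it is governed by the operator
\[
L(v,w):=-i(w'/\rho,\ v'),\qquad w(0)=\alpha v(0),\quad v(1)=0,
\]
in the energy space $L^2_\rho\oplus L^2$. Basis results for this problem are known under additional assumptions on the density \cite{CZ,JKZ}. With brackets there is an exact answer for all densities.

\begin{theorem}
The root vectors of $L$ form an unconditional basis with brackets unless
\[
\lim_{x\to0}\frac1x\int_0^x\rho(t)\,dt=\alpha^2 .
\]
In that exceptional case they do not form any basis with brackets.
\end{theorem}

\begin{proof}
The operator $L$ has a compact inverse, and $\im(Ly,y)=\alpha|v(0)|^2$ for $y=(v,w)\in D(L)$. So $L$ is dissipative and $\df L\le1$. For $r>0$ let $v_0''=r^2\rho v_0$, $v_0(0)=1$, $v_0(1)=0$. Put $Z(r):=-v_0'(0)/r$ and $\psi:=(v_0,v_0'/r)$. Integration by parts gives
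\[
\|\psi\|^2=Z/r,\qquad\bigl((L-ir)y,\psi\bigr)=i(\alpha-Z)\,v(0).
\]
Also $\|(L+ir)y\|^2=\|(L-ir)y\|^2+4r\alpha|v(0)|^2$. The point $ir$ is an eigenvalue exactly when $Z=\alpha$, and otherwise
\[
\|T_{-ir}\|^2=1+\frac{4\alpha Z}{(\alpha-Z)^2}=\Bigl(\frac{\alpha+Z}{\alpha-Z}\Bigr)^2 .
\]
Since $\|T_{ir}\|\le1$, condition \eqref{axis} fails if and only if $Z(r)\to\alpha$ as $r\to\infty$.

Now $1/(rZ(r))$ is the Weyl--Krein function $h(s)$ of the string at $s=r^2$. By Y.~Kasahara's Tauberian theorem \cite{Kas}, $h(s)\sim1/(\alpha\sqrt s)$ as $s\to\infty$ if and only if $\int_0^x\rho\sim\alpha^2x$ as $x\to0$. It remains to apply Theorems \ref{crit}(a) and \ref{main}.
\end{proof}

\subsection{Sharpness of the regularity condition}\label{s:ex}

We construct a nuclear operator which satisfies the hypothesis of Conjecture \ref{conj} in the operator norm and has no basis with brackets. Its function $N$ grows as slowly as we please, so boundedness in Theorem \ref{main} cannot be replaced by any rate of growth.

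Let $0<\omega_k\uparrow\infty$, with $\omega_k/\sqrt k$ nonincreasing. In $\ell^2$ put
\[
G:=A+B,\qquad Ae_k:=k^{-2}e_k,\qquad Be_k:=\omega_kk^{-3}e_{k+1},\qquad k\ge1 .
\]

\emph{There is no basis with brackets.} Looking at the first nonzero coordinate of an eigenvector, we see that $G$ is injective and that its restriction to the closed span of $e_{k+1},e_{k+2},\dots$ has no eigenvalues other than $j^{-2}$, $j>k$. Hence the span of $e_1,\dots,e_k$ is a spectral subspace of $G^*$. So any projection $P$ commuting with $G$ has a lower triangular matrix, with diagonal entries $p_k\in\{0,1\}$. The $(k+1,k)$ entry of the equation $PG=GP$ reads
\[
\bigl(k^{-2}-(k+1)^{-2}\bigr)P_{k+1,k}=(p_k-p_{k+1})\,\omega_kk^{-3}.
\]
If $P$ has finite rank and $k$ is the last index with $p_k=1$, then $\|P\|\ge\omega_k/2$. Such projections cannot converge strongly to $I$.

\emph{The function $W$ has an invertible limit.} Let $\Delta:=\diag(k^{-5/2})$. Then $B=\Delta^{1/2}B_1\Delta^{1/2}$ with a bounded weighted shift $B_1$. Further $(\im G)^2\le C\Delta^2$, whence $|\im G|\le C\Delta$ and $K=\Delta^{1/2}K_1$ with a bounded $K_1$. Therefore
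\[
W(\lambda)=I+2iK_1^*(I-YB_1)^{-1}YK_1J,\qquad Y(\lambda):=\lambda\Delta(I-\lambda A)^{-1}.
\]
As $\lambda\to\infty$ in $\pm\Sigma_\varepsilon$, the diagonal operator $Y$ tends in norm to $Y_\infty:=-\diag(k^{-1/2})$. The weighted shift $Y_\infty B_1$ is quasinilpotent. So $W$ has a limit in norm. This limit is invertible, because $W(\lambda)^{-1}=JW(\bar\lambda)^*J$.

\emph{Growth of $N$.} Let $\lambda=\pm ir$, $r\ge1$, and $X:=\lambda(I-\lambda A)^{-1}B$. This is a weighted shift with weights $O(k^{-1/2})$ uniformly in $r$, so $(I-X)^{-1}$ is uniformly bounded. The operator $T_{\bar\lambda}=2(I-\lambda G)^{-1}-I$ differs from the unitary operator $2(I-\lambda A)^{-1}-I$ by
\[
2(I-X)^{-1}X(I-\lambda A)^{-1}.
\]
This difference is uniformly bounded, and its trace norm is at most
\[
C\sum_k\frac{rk\,\omega_k}{(k^2+r)^2}\le C\omega_{[\sqrt r]} .
\]
By \eqref{Nbound}, $N(ir)\le C\omega_{[\sqrt r]}$.

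\subsection{The limit of the characteristic function is not necessary}

The hypothesis of Conjecture \ref{conj} is strictly stronger than Birkhoff-regularity, even for second order operators. Let $Ly=-y''$ on $(0,1)$, with the Birkhoff-regular conditions $y(0)=0$, $y'(0)=2y'(1)$. Here $\im(Ly,y)=-\im y'(1)\overline{y(1)}$, so $\im G$ has rank two and $\|K^*Ly\|\ge c|y'(1)|$.

Take a smooth function $\chi$ with support in $(-1,1)$, $\chi(0)=0$ and $\chi'(0)=1$. For $h=r^{-1/2}<1$ put $y(x):=2h\chi(x/h)-h\chi((1-x)/h)$. Then $y\in D(L)$, $y'(1)=1$ and $\|(L-ir)y\|\le Cr^{1/4}$. Since $E_{ir}(L-ir)y=Ly$, formula \eqref{WJW} gives
\[
\|J-W(ir)JW(ir)^*\|\ge c\sqrt r .
\]
So $W$ is unbounded on the imaginary axis, although $L\in(R)$.

\subsection{Operators of defect two}

Two summands are really needed in Theorem \ref{crit}(b). Let $\theta_0$ and $\theta_1$ be the Blaschke products in $\C_+$ with zeros of multiplicity $k$ at the points $i\,k!$, for even and for odd $k$ respectively. Let $L_0,L_1$ be the dissipative model operators with these characteristic functions \cite{Nik}. They have compact resolvents, defect one and complete systems of root vectors. By \eqref{det} their functions $N$ are $-\log|\theta_0|$ and $-\log|\theta_1|$.

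The product $\theta_0$ is bounded away from zero at the points $i\,k!$ with odd $k$, and $\theta_1$ at those with even $k$. So both operators are regular. On the other hand,
\[
-\log|\theta_0(\lambda)\theta_1(\lambda)|\ge c\Bigl(\frac{k\cdot k!}{|\lambda|}+\frac{|\lambda|}{k!}\Bigr)\ge c\sqrt k,
\qquad\lambda\in\Sigma_\varepsilon,\quad k!\le|\lambda|\le(k+1)! ,
\]
with $c>0$ depending on $\varepsilon$. Hence $L_0\oplus L_1$ is a dissipative operator of defect two which has an unconditional basis with brackets and is not regular.

\end{document}
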